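\documentclass[11pt]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\renewcommand{\labelitemi}{--}
\newcommand{\AC}{\textup{AC}}
\newcommand{\paraAC}{\textup{para-$\AC^0$}}
\newcommand{\ER}{\textup{ER}}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathsf C}
\newcommand{\F}{\mathcal F}
\newcommand{\pclique}{\ensuremath{p\textsc{-Clique}}}
\newcommand{\pgap}{\ensuremath{p\textsc{-Gap}_{\rho}\textsc{-Clique}}}

\begin{document}

\title{The planted clique lower bound for $\AC^0$\\ without a switching lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Flum proved that planting a random clique on at most $n^\xi$
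vertices, where $\xi<1$, in a random graph of edge probability $n^{-o(1)}$
almost never changes the output of an $\AC^0$-circuit. They deduced that the
parameterized clique problem has no approximation in \paraAC. We give a short
proof of both results from first principles. A double counting argument at a
single gate replaces the Clique Switching Lemma and the iterated random
restrictions. The same proof shows that a planted clique of size $c$ changes
the output with probability at most $(c/n)^2\cdot n^{o(1)}$, which is optimal
up to the last factor.
\end{abstract}

\section{Introduction}

Let $G$ be a random graph on $n$ vertices with edge probability
$n^{-1/k(n)}$, where $k(n)\to\infty$. Choose a random set $A$ of
$c(n)\le n^\xi$ vertices, where $\xi<1$ is fixed, and let $K_A$ be the clique
on $A$. Chen and Flum~\cite[Theorem~4.6]{cheflu16} showed that every family
$(\C_n)_{n\in\N}$ of circuits of bounded depth and polynomial size satisfies
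\begin{equation}\label{eq:cf}
\lim_{n\to\infty}\Pr\big[\C_n(G)=\C_n(G\cup K_A)\big]=1 .
\end{equation}
If $k(n)$ grows slowly, then $G$ has only tiny cliques, whereas $G\cup K_A$
may have a huge one. In this way they obtained that the parameterized clique
problem \pclique\ cannot be approximated in \paraAC, whatever the
ratio~\cite[Theorem~4.3]{cheflu16}.

For cliques of constant size, a statement like~\eqref{eq:cf} goes back to
Rossman~\cite{ros08,ros10}. His method, developed further by Li, Razborov,
and Rossman~\cite{lirazros17}, has two parts. The first is elementary: if a
circuit of fan-in two is sensitive to the whole planted clique, then one of
its gates is sensitive to a piece of intermediate size. The second shows that
this is unlikely for any given gate, and it rests on H{\aa}stad's Switching
Lemma~\cite{has86}. Chen and Flum report that they first
obtained~\eqref{eq:cf} by extending this method. The proof they published,
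which they attribute to an anonymous suggestion, invokes Beame's Clique
Switching Lemma~\cite{bea94} instead. It applies one random restriction for
each layer of the circuit, so as to turn the gates into decision trees that
query few vertices.

Recently Chukhin~\cite{chu26} carried Rossman's method over to cliques of
polynomial size in dense graphs, in order to get strong lower bounds for the
exact clique problem. For the second part he uses Tal's bound on Fourier
tails~\cite{tal17}, which is in turn derived from a switching lemma. For the
parity function, Korten~\cite{kor26} has given a top-down lower bound that
avoids random restrictions. We know of no earlier proof of~\eqref{eq:cf} that
does without a switching lemma.

\paragraph{Our work.}
We return to Rossman's method and show that, in the generality needed
for~\eqref{eq:cf}, its second part is elementary too. Call a set $S$ of
potential edges \emph{sensitive} for a function at $G$ if the function still
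depends on every edge of $S$ when all other edges are fixed as in $G$.
Lemma~\ref{lem:count} says that an $\AC^0$-function has on average only
$n^{o(1)}$ sensitive sets of any bounded size. We prove it by induction on the
depth, from two observations.
\begin{itemize}
\item Unions of sensitive sets are sensitive. So a bound on their expected
  number, valid for every size, also bounds all higher moments. Hence with
  high probability \emph{all} inputs of a gate have few small sensitive sets.
\item A nonempty set that is sensitive for an initial segment of a disjunction
  is the union of a strictly smaller set of this kind and a set that is
  sensitive for one disjunct. After we change $G$ inside the set, this
  disjunct is the first true one. So it is determined by the graph, and we do
  not have to sum over the disjuncts.
\end{itemize}
A union bound then gives~\eqref{eq:cf} for all the parameters allowed
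in~\cite{cheflu16}, together with an essentially optimal rate of convergence
(Theorem~\ref{thm:planted}). The argument involves no decision trees, no
depth reduction, and no Fourier analysis. It needs nothing from the literature
beyond Markov's inequality.

Our contribution is the direct proof of Lemma~\ref{lem:count}. Sensitive sets,
their closure properties, and the search for a gate of intermediate
sensitivity are due to Rossman~\cite{ros08,ros10}, and estimates of the type
of Lemma~\ref{lem:count} are obtained there from the Switching Lemma. Changing
an input so that the first true disjunct identifies itself is the idea behind
Razborov's proof of that lemma~\cite{raz95} (see~\cite{bea94}), and the
uniqueness of the first true disjunct is also exploited in~\cite{chu26}. The
treatment of edge probabilities above $1/2$ and the step from~\eqref{eq:cf} to
inapproximability follow~\cite{cheflu16}. We include proofs of all of these
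ingredients.

\section{Preliminaries}\label{sec:pre}

We write $[n]:=\{1,\ldots,n\}$. All graphs have vertex set $[n]$, and we
identify a graph with its set of edges, a subset of $\binom{[n]}{2}$. Thus
$K_A=\binom A2$, and $G\oplus e$ denotes the graph obtained from $G$ by
flipping the potential edge $e$. The size of a largest clique of $G$ is
$\omega(G)$. By a \emph{boolean function} we mean a map from graphs to
$\{0,1\}$.

\paragraph{Random graphs.}
In $G\in\ER(n,q)$ every potential edge is present with probability $q$,
independently of the others. The notation $(G,A)\in\ER(n,q,c)$ means that
$G\in\ER(n,q)$ and that $A$ is a uniformly random $c$-element subset of $[n]$,
independent of $G$. Such an $A$ contains $v$ given vertices with probability
at most $(c/n)^v$.

\paragraph{Circuits.}
A circuit has input gates, labelled by edge variables $X_e$ or by constants,
$\neg$-gates, and $\bigwedge$- and $\bigvee$-gates of unbounded fan-in. Its
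\emph{size} is the number of all its gates, and its \emph{depth} is the length
of a longest path. We identify a gate with the boolean function it computes.
No uniformity condition is imposed.

Given $n,t\ge1$, we define classes $\F_0\subseteq\F_1\subseteq\cdots$ of
boolean functions:
\begin{itemize}
\item $\F_0$ consists of the constants, the variables, and the negated
  variables;
\item $\F_{d+1}$ consists of the disjunctions of at most $n^t$ functions from
  $\F_d$ and the negations of these disjunctions.
\end{itemize}
By De Morgan's law, $\F_{d+1}$ contains the corresponding conjunctions as
well. So in a circuit of size at most $n^t$, every gate of depth at most $d$
belongs to $\F_d$.

\section{Counting sensitive sets}

For a graph $G$ and a set $S\subseteq\binom{[n]}2$ we consider the \emph{cube}
\[
[G]_S:=\big\{H \;\big|\; H\setminus S=G\setminus S\big\}
\]
of all graphs that agree with $G$ outside $S$.

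\begin{defn}[cf.~\cite{ros08,ros10}]
For a boolean function $f$ let
\[
D_f(G,S):=\big\{e\in S \;\big|\; f(H)\ne f(H\oplus e)
  \text{ for some } H\in[G]_S\big\}
\]
be the set of edges on which $f$ depends within this cube. The set $S$ is
\emph{sensitive for $f$ at $G$} if $D_f(G,S)=S$. By $N_s(f,G)$ we denote the
number of such sets with at most $s$ edges.
\end{defn}

The empty set is always sensitive, and there are at most $n^{2s}$ sets with at
most $s$ edges. Hence $1\le N_s(f,G)\le n^{2s}$.

\begin{lem}\label{lem:basic}
Let $f$ and $g$ be boolean functions.
\begin{enumerate}
\item $D_{\neg f}(G,S)=D_f(G,S)$. Both $D_{f\vee g}(G,S)$ and
  $D_{f\wedge g}(G,S)$ are subsets of $D_f(G,S)\cup D_g(G,S)$.
\item $D_f(G,S)$ is sensitive for $f$ at every $H\in[G]_S$.
\item A union of sets that are sensitive for $f$ at $G$ is sensitive for $f$
  at $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A flip changes $\neg f$ exactly if it changes $f$. If it changes $f\vee g$
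or $f\wedge g$, then it changes $f$ or $g$.

(2) Let $D:=D_f(G,S)$. On $[G]_S$ the value of $f$ is determined by the edges
in $D$. So fixing the edges of $S\setminus D$ as in $H$ leaves the same
function of these edges, and it depends on each of them.

(3) If $S\subseteq T$, then $[G]_S\subseteq[G]_T$ and thus
$D_f(G,S)\subseteq D_f(G,T)$.
\end{proof}

\begin{lem}\label{lem:count}
Fix $t\ge1$, and let $q=q(n)\le 1/2$ satisfy $q=n^{-o(1)}$. Then for all fixed
$d\ge0$ and $s\ge1$,
\[
a(d,s):=\max_{f\in\F_d}\ \mathop{\E}_{G\in\ER(n,q)}\big[N_s(f,G)\big]
 = n^{o(1)}.
\]
\end{lem}

\begin{proof}
We use induction on $d$, for all $s$ simultaneously. Clearly $a(0,s)\le2$. Let
$d\ge1$, fix $s\ge1$ and $\varepsilon>0$, and let $f\in\F_d$. As negation does
not affect $N_s$, we may assume that $f=h_1\vee\cdots\vee h_m$ with
$1\le m\le n^t$ and all $h_i\in\F_{d-1}$. Set
\[
L(G):=\max_{i\in[m]}N_s(h_i,G).
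\]

\noindent\textit{Claim 1.} $\Pr[L>n^\varepsilon]\le n^{-4s}$ for all $n$
beyond a bound that does not depend on $f$.

\smallskip\noindent
Fix an integer $\ell>(t+4s)/\varepsilon$. By Lemma~\ref{lem:basic}\,(3), the
union of an $\ell$-tuple of sensitive sets of size at most $s$ is a sensitive
set of size at most $s\ell$. Each union comes from at most
$(2^{s\ell})^\ell$ tuples. Hence
\[
N_s(h_i,G)^\ell\le 2^{s\ell^2}\cdot N_{s\ell}(h_i,G).
\]
Markov's inequality and the induction hypothesis yield
\[
\Pr[L>n^\varepsilon]
 \le n^t\cdot n^{-\varepsilon\ell}\cdot 2^{s\ell^2}\cdot a(d-1,s\ell)
 = n^{t-\varepsilon\ell+o(1)},
\]
which proves Claim~1.

\medskip
Now consider the initial segments $f_0:=0$ and $f_i:=h_1\vee\cdots\vee h_i$.
Let $\mathcal S_j(G)$ be the family of sets of at most $j$ edges that are
sensitive at $G$ for at least one of $f_0,\ldots,f_m$, and let
$M_j(G):=|\mathcal S_j(G)|$. Then $1=M_0\le M_1\le\cdots\le M_s\le n^{2s}$ and
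$N_s(f,G)\le M_s(G)$.

\medskip
\noindent\textit{Claim 2.}
$q^s\cdot\big(\E[M_j]-1\big)\le\E[M_{j-1}\cdot L]$ for every $j\in[s]$.

\smallskip\noindent
For a graph $H$ with $f(H)=1$ let $i(H)$ be the least $i$ with $h_i(H)=1$, and
put
\[
\mathcal U(H):=\big\{S'\cup S''\;\big|\; S'\in\mathcal S_{j-1}(H),\
 |S''|\le s,\ \text{$S''$ is sensitive for $h_{i(H)}$ at $H$}\big\}.
\]
If $f(H)=0$, put $\mathcal U(H):=\emptyset$. In both cases
$|\mathcal U(H)|\le M_{j-1}(H)\cdot L(H)$. We show:
\begin{equation}\label{eq:key}
\text{if $\emptyset\ne S\in\mathcal S_j(G)$, then $S\in\mathcal U(H)$ for some
$H\in[G]_S$.}
\end{equation}
Choose the least $i$ such that $S$ is sensitive for $f_i$ at $G$. As
$S\neq\emptyset$, we have $i\ge1$. Let
\[
S':=D_{f_{i-1}}(G,S)\qquad\text{and}\qquad S'':=D_{h_i}(G,S).
\]
Then $S=S'\cup S''$ by Lemma~\ref{lem:basic}\,(1), and $S'\subsetneq S$ by the
choice of $i$. In particular, $f_{i-1}$ and $f_i$ differ at some $H\in[G]_S$,
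which means that $i(H)=i$. By Lemma~\ref{lem:basic}\,(2), at this $H$ the set
$S'$ is sensitive for $f_{i-1}$ and the set $S''$ is sensitive for $h_i$. This
gives~\eqref{eq:key}.

Fix a set $S$ with $1\le|S|\le j$. The cubes $[G]_S$ partition the set of all
graphs. Since $q\le1/2$, each graph has conditional probability at least $q^s$
within its cube. Thus~\eqref{eq:key} implies
\[
q^s\cdot\Pr\big[S\in\mathcal S_j(G)\big]\le\Pr\big[S\in\mathcal U(G)\big].
\]
Summing over these $S$ we get Claim~2.

\medskip
We always have $M_{j-1}\cdot L\le n^{4s}$. So for large $n$, Claim~1 gives
$\E[M_{j-1}\cdot L]\le n^\varepsilon\,\E[M_{j-1}]+1$, and by Claim~2,
\[
\E[M_j]\le 1+q^{-s}\big(n^\varepsilon\,\E[M_{j-1}]+1\big)
 \le 3q^{-s}n^\varepsilon\cdot\E[M_{j-1}].
\]
Applying this for $j=1,\ldots,s$ we obtain
$a(d,s)\le(3q^{-s}n^\varepsilon)^s=n^{\varepsilon s+o(1)}$. As $\varepsilon>0$
was arbitrary, the lemma follows.
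\end{proof}

\section{Planted cliques and the inapproximability of \pclique}

Let $\rho:\N\to\mathbb R_{\ge1}$ be such that $k\mapsto k/\rho(k)$ is
nondecreasing and unbounded. Approximating \pclique\ with ratio $\rho$ is
formalized by the following promise problem~\cite{chegrogru06,cheflu16}.
\begin{center}
\fbox{\parbox{12.5cm}{\pgap\\
\hspace*{1.5em}\begin{tabular}[t]{rp{9cm}}
\textit{Instance:}& A graph $G$ and $k\in\N$, with the promise that
  $k\le\omega(G)/\rho(\omega(G))$ or $k>\omega(G)$.\\
\textit{Parameter:}& $k$.\\
\textit{Question:}& Does the first alternative hold?
\end{tabular}}}
\end{center}
If it were in \paraAC~\cite{elbstotan15,banstotan15}, then its instances with
$n$ vertices and parameter $k$ would be decided by circuits $\C_{n,k}$ of
depth at most $d$ and size at most $u(k)\cdot n^b$, for some $d,b\in\N$ and
$u:\N\to\N$. The definition of \paraAC\ also asks that the circuits be uniform
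and that $u$ be computable, but we use neither condition.

\begin{theo}[\cite{cheflu16}]\label{thm:gap}
For every $\rho$ as above, $\pgap\notin\paraAC$. This holds even for the
nonuniform version of \paraAC.
\end{theo}

We first prove~\eqref{eq:cf} and then derive Theorem~\ref{thm:gap} from it.

\subsection{The planted clique theorem}

If $k(n)\to\infty$, then $n^{-1/k(n)}=n^{-o(1)}$. So~\eqref{eq:cf} is contained
in the next statement.

\begin{theo}\label{thm:planted}
Fix $d,t\ge1$ and $0\le\xi<1$, and let $q=q(n)\le1$ satisfy $q=n^{-o(1)}$.
Then for every circuit $\C$ of depth at most $d$ and size at most $n^t$ and
every $c\le n^\xi$,
\[
\Pr_{(G,A)\in\ER(n,q,c)}\big[\C(G)\ne\C(G\cup K_A)\big]
 \le\Big(\frac cn\Big)^2\cdot n^{o(1)}\le n^{-2(1-\xi)+o(1)},
\]
where the $o(1)$ term depends neither on $\C$ nor on $c$.
\end{theo}

\begin{proof}
Set
\[
p:=\frac cn,\qquad r:=2+\Big\lceil\frac{2t}{1-\xi}\Big\rceil,\qquad
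s:=\binom{2r}{2},
\]
so that $n^{2t}p^r\le p^2$. Let $a:=a(d,s)=n^{o(1)}$ be given by
Lemma~\ref{lem:count} for the edge probability $\min\{q,1/2\}$. We bound the
probability in question by $2ap^2$.

Assume first that $q\le1/2$. Replace each gate of $\C$ of fan-in greater than
two by a chain of binary gates that compute the disjunctions, or the
conjunctions, of the initial segments of its inputs. The resulting circuit has
fan-in at most two and at most $n^{2t}$ gates. Its depth may be large, but
every gate still computes a function in $\F_d$.

For a gate $g$ let $v_g$ be the number of vertices covered by the edges of
$D_g(G,K_A)$. These vertices lie in $A$, and $D_g(G,K_A)$ is sensitive for $g$
at $G$ by Lemma~\ref{lem:basic}\,(2). So if $v\le v_g\le2r$, then one of the
sets counted by $N_s(g,G)$ covers at least $v$ vertices, all of them in $A$.
These sets are determined by $G$, which is independent of $A$. Therefore, for
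every $v$,
\begin{equation}\label{eq:gate}
\Pr[v\le v_g\le 2r]\le\E\big[N_s(g,G)\big]\cdot p^v\le ap^v .
\end{equation}

Suppose that $\C(G)\ne\C(G\cup K_A)$. Both graphs lie in the cube $[G]_{K_A}$,
so the output gate $o$ has $v_o\ge2$. If $v_o>2r$, consider the first gate
$g$, in a topological order, with $v_g>r$. It is not an input gate, since
$r\ge2$. It has at most two predecessors, so $v_g\le2r$ by
Lemma~\ref{lem:basic}\,(1). Thus $2\le v_o\le2r$, or $r\le v_g\le2r$ for some
gate $g$. By~\eqref{eq:gate}, this happens with probability at most
\[
ap^2+n^{2t}\cdot ap^r\le 2ap^2 .
\]

If $q>1/2$, generate $G$ as $G_0\cup G_1$ with independent $G_0\in\ER(n,1/2)$
and $G_1\in\ER(n,2q-1)$. For each value of $G_1$, replacing the variables
$X_e$ with $e\in G_1$ by the constant $1$ gives a circuit of the same depth
and size that computes $H\mapsto\C(H\cup G_1)$. Apply the bound just proved to
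this circuit and $(G_0,A)$, and average over $G_1$.
\end{proof}

\begin{rem}
Planting the clique changes the value of a single variable $X_e$ with
probability $(1-q)\cdot\frac{c(c-1)}{n(n-1)}$. Hence for $q\le1/2$ and
$c\ge2$ the bound of Theorem~\ref{thm:planted} is tight up to the factor
$n^{o(1)}$.

As in the statement~\eqref{eq:cf}, the numbers $d$ and $t$ are constants
throughout. Chen and Flum note separately that their estimates also tolerate
certain superpolynomial sizes and growing
depths~\cite[Remark~4.9]{cheflu16}. We do not claim these extensions for the
present argument.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:gap}}

Assume that circuits $\C_{n,k}$ of depth at most $d$ and size at most
$u(k)\cdot n^b$ decide \pgap. For large $n$ let $c:=\lfloor\sqrt n\rfloor$,
and let $k=k(n)$ be the largest integer with
\[
u(k)\le n\qquad\text{and}\qquad k\le c/\rho(c).
\]
Every fixed $k$ meets both conditions eventually, so $k(n)\to\infty$. The
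circuit $\C:=\C_{n,k(n)}$ has size at most $n^{b+1}$. Take
$(G,A)\in\ER(n,q,c)$ with $q:=n^{-2/(k-1)}=n^{-o(1)}$.

The expected number of $k$-cliques in $G$ is
\[
\binom nk\cdot q^{\binom k2}=\binom nk\cdot n^{-k}\le\frac1{k!}=o(1).
\]
So with probability $1-o(1)$ we have $k>\omega(G)$, and then $\C(G)=0$. On the
other hand, $w:=\omega(G\cup K_A)$ is at least $c$. Hence
$k\le c/\rho(c)\le w/\rho(w)$, and $\C(G\cup K_A)=1$ always. This contradicts
Theorem~\ref{thm:planted}.\qed

\end{document}
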